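\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Kb}{\overline K}
\newcommand{\Xa}{X^{\mathrm{an}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{Key polynomials in two variables over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

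\begin{document}
\maketitle

\section*{Introduction}

The theory of key polynomials describes the extensions of a valuation from a field $K$ to the ring $K[x]$. It is due to MacLane in the discrete case \cite{Mac}, and to Vaqui\'e and Herrera--Olalla--Spivakovsky in general \cite{Vaq,HOS}.

Nart showed that one polynomial governs the graded algebra of such an extension \cite{Nart}. Take $\phi$ of least degree among the polynomials with transcendental initial term. Then the initial terms of the polynomials of smaller degree generate a graded field, and the graded algebra is a polynomial ring over this field in the initial term of $\phi$. The value group, the residue field and the residual polynomials are read off from this fact.

One variable over a discretely valued field corresponds to regular local rings of dimension two, whose valuations are well understood \cite{Spi,MS}. Two variables correspond to dimension three, where much less is known. There are algorithms for generating sequences \cite{Kas}, but value semigroups can be very irregular \cite{CT}, and the graded algebra of a divisorial valuation may be non-noetherian \cite{CGP}. One can regard $K[x,y]$ as a subring of $K(x)[y]$ and apply Nart's theorem or the ruled residue theorem \cite{Ohm}. This gives no control on the degrees in $x$ of the generators.

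We prove that the structure theorem holds in two variables, for the total degree.

\begin{main}
Let $(K,v)$ be a henselian field of arbitrary rank and residue characteristic zero, and let $\mu$ be an Abhyankar extension of $v$ to $K(x,y)$. Let $n$ be the least integer such that two polynomials of degree at most $n$ have algebraically independent initial terms. Let $\cL_n$ be the graded field generated by the initial terms of the polynomials of degree less than $n$.

Then the algebra generated by $\cL_n$ and $\gr_\mu K[x,y]$ is a polynomial ring over $\cL_n$. As variables we may take any transcendence basis made of initial terms of polynomials of degree $n$.
\end{main}

Thus, as soon as the polynomials of bounded degree determine the value group and the residue field up to a finite extension, they determine them exactly. In three variables the theorem is false, already for $n=2$.

The main step concerns a smooth plane curve of degree $n$ with a valuation on its function field. If one polynomial of degree less than $n$ has a transcendental initial term, then these polynomials generate the whole graded field (Theorem \ref{curves}). The closest geometric results are the effective faithful tropicalization theorems of Kawaguchi and Yamaki \cite{KY}, over an algebraically closed field. Our difficulty lies in the opposite situation: polynomials over $K$ see all Galois conjugates of the valuation at once.

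If the statement for curves fails, duality produces a function of degree two on a reduction of the curve. From it we construct Gorenstein singularities, and we show that they persist when the reduction moves towards the line at infinity, where they cannot exist. The two cases of this argument parallel the hyperelliptic and non-hyperelliptic cases of Max Noether's theorem. Gorenstein singularities also arise from expanding regions of a tropical curve in \cite{RSW}, in genus one.

Residue characteristic zero is essential to our proof, and we obtain nothing about the defect.

Section 1 contains the precise statement, its consequences and the counterexample in three variables. Section 2 studies graded Gorenstein singularities. In section 3 we attach them to reductions of a plane curve, and in section 4 we propagate them. Section 5 proves the theorem on curves, and section 6 deduces the main theorem.

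\section{Key polynomials of minimal total degree}

\subsection{Graded fields}
For a valued field $(F,w)$, we denote by $\Gamma_w$, $k_w$ the value group and the residue field. For a subring $A\subset F$, let
$$
\gr_w A=\bigoplus\nolimits_{\alpha\in\Gamma_w}\{a\in A\mid w(a)\ge\alpha\}/\{a\in A\mid w(a)>\alpha\},
$$
and let $H(a)$ be the initial term of $a$.

The ring $\gr_wF$ is a \emph{graded field}: its non-zero homogeneous elements are units. Graded modules over a graded field are free. Degrees and transcendence degrees of extensions are those of the fields of fractions. If $F'/F$ is a finite extension of valued fields, then
\begin{equation}\label{ef}
[\gr F':\gr F]=e(F'/F)f(F'/F)\le[F':F].
\end{equation}
We write $\cL(a,b,\dots)$ for the graded field generated by $\cL$ and homogeneous elements $a,b,\dots$

Let $(K,v)$ be a valued subfield of $F$, and put $\G_v=\gr_vK$. A \emph{valuation basis} of a finite dimensional $K$-subspace of $F$ is a basis whose initial terms are linearly independent over $\G_v$. They then span all initial terms of the subspace.

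\medskip\noindent{\bf Notation. }$K[x,y]_m$ is the space of polynomials of total degree less than $m$.

\subsection{The structure theorem}
Let $(K,v)$ be henselian, with $\operatorname{char}k_v=0$. Let $\mu$ be an extension of $v$ to $K(x,y)$, and put
$$
\G_\mu=\gr_\mu K[x,y]\ \subset\ \G=\gr_\mu K(x,y).
$$
We assume that $\mu$ is \emph{Abhyankar}; that is, $\G$ has transcendence degree two over $\G_v$. Equivalently,
$$\operatorname{tr.deg}(k_\mu/k_v)+\dim_\Q\left(\Gamma_\mu/\Gamma_v\right)\otimes\Q=2.$$

\begin{lemma}\label{basis}
Every finite dimensional $K$-subspace of $K(x,y)$ has a valuation basis.
\end{lemma}

\begin{proof}
Let $V$ have a valuation basis $f_1,\dots,f_r$, and take $f\notin V$. It suffices to show that $\mu(f-V)$ has a maximum.

Let $K'$ be a maximal immediate extension of $K$. By the Ax--Kochen--Ershov theorem it is an elementary extension, so it embeds over $K$ into an ultrapower of $K$. The ultrapower of $\mu$ induces a valuation $\mu'$ on $K'(x,y)$.

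The $H(f_i)$ are independent over $\gr K'=\G_v$, and $K'$ is maximal. Hence $\mu'(f-\sum c_if_i)$ attains a maximum $\gamma$ for $c_i\in K'$. If $H(p_1),H(p_2)$ is a transcendence basis of $\G$ over $\G_v$, then $K'(x,y)$ is algebraic over $K'(p_1,p_2)$, whose value group lies in $\Gamma_\mu$. Thus a positive multiple of $\gamma$ lies in $\Gamma_\mu$. By \L o\'s's theorem, $\gamma$ is attained with all $c_i\in K$.
\end{proof}

Let $\cL_m\subset\G$ be the graded field generated by the initial terms of $K[x,y]_m$. Thus, $\G_v=\cL_1\subset\cL_2\subset\cdots$.

\begin{definition}
Let $n$ be the least integer such that $\cL_{n+1}$ has transcendence degree two over $\G_v$. A \emph{minimal key polynomial} for $\mu$ is a polynomial of degree $n$ whose initial term is transcendental over $\cL_n$.
\end{definition}

\begin{theorem}\label{structure}\mbox{}
\begin{enumerate}
\item Suppose that $\cL_n$ is transcendental over $\G_v$. For any minimal key polynomial $\phi$,
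$$\G_\mu\subset\cL_n[H(\phi)],\qquad \G=\cL_n(H(\phi)).$$
\item Suppose that $\cL_n$ is algebraic over $\G_v$. For any minimal key polynomials $\phi,\psi$ with algebraically independent initial terms,
$$\G_\mu=\cL_n[H(\phi),H(\psi)].$$
\end{enumerate}
In both cases, $\cL_n$ is algebraically closed in $\G$.
\end{theorem}

The proof is completed in section \ref{secProof}. Let $\Gamma_n$ be the group of degrees of $\cL_n$, and let $\kappa$ be its piece of degree zero. By looking at the homogeneous elements of a polynomial ring, we get the analogues of the results of \cite[sections 4, 5]{Nart}.

\begin{corollary}
In case (1) we have $\Gamma_\mu=\Gamma_n+\Z\mu(\phi)$.

If $\mu(\phi)$ has infinite order modulo $\Gamma_n$, then $k_\mu=\kappa$.

If it has finite order $e$, take a non-zero $u\in\cL_n$ of degree $-e\mu(\phi)$ and put $\xi=uH(\phi)^e$. Then $k_\mu=\kappa(\xi)$, and every non-zero $f\in K[x,y]$ has a unique expression
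$$H(f)=\epsilon\,H(\phi)^sR(\xi),$$
with $\epsilon\in\cL_n$ homogeneous, $s\ge0$, and $R$ a monic polynomial over $\kappa$ with $R(0)\ne0$.
\end{corollary}

\subsection{Failure in three variables}
Let $K=\mathbb C((t))$, with $v(t)=1$, and consider
$$
\phi_1=y-x^2,\qquad \phi_2=z^2-ty,\qquad \phi_3=y^2-2xz+t-tx.
$$
Put $\theta=t^{1/4}$, and let $a=1+\frac12\theta^{1/2}+\cdots$ be a root of $(a^2-1)^2=\theta a$. The point $P=(\theta a,\theta^2a^2,\theta^3a)$ is an isolated common zero of the $\phi_i$. At $P$, the polynomials $x,y,z,y^2-t$ have values $1/4$, $1/2$, $3/4$, $9/8$.

Hence $P$ has degree at least $8$ over $K$. By B\'ezout's theorem, the $\phi_i$ form a regular system of parameters at $P$. Let $\mu$ be the composite of the lexicographic monomial valuation in these parameters with the valuation of $K(P)$.

The three $H(\phi_i)$ are algebraically independent. The initial terms of polynomials of degree at most one generate an algebraic extension $\cL_2$ of $\G_v$, with degrees in $\frac14\Z$. The element $H(y^2-t)$ is algebraic over $\G_v$ and has degree $9/8$. Therefore $\gr_\mu K(x,y,z)$ is not purely transcendental over $\cL_2$.

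\section{Gorenstein cones}

Let $k$ be an algebraically closed field of characteristic zero. Let $B$ be a finite set with positive integer weights $m_e$, for $e\in B$. Consider the graded ring
$$
\T_B=\prod\nolimits_{e\in B}k[s_e,s_e^{-1}],\qquad \deg s_e=1/m_e.
$$
A power $s_e^j$ is understood to be zero in the other factors.

A \emph{trace} is a linear form $\rho$ on $\T_B$ which vanishes outside degree one and satisfies $\rho(s_e^{m_e})\ne0$ for all $e$. The pairing $\rho(ab)$ puts the pieces of degrees $\delta$ and $1-\delta$ in perfect duality.

\begin{definition}
A \emph{Gorenstein cone} for $\rho$ is a graded subalgebra $\oo=k\oplus\m$ of $\T_B$, with $\m$ in positive degrees, such that $\oo^\perp=\oo$.

It is a \emph{cusp} if $B=\{e\}$ and $m_e=1$, so that $\oo=k[s_e^2,s_e^3]$.
\end{definition}

By duality, any Gorenstein cone satisfies
\begin{equation}\label{cone}
(\T_B)_{>1}\subset\m,\qquad \m_1=(\T_B)_1\cap\ker\rho,\qquad \m^\perp=\oo+(\T_B)_1.
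\end{equation}

The next lemma is a graded form of a classical property of the conductor of a Gorenstein curve singularity.

\begin{lemma}\label{dichotomy}
Suppose that the algebra $\oo$ is not generated in degrees at most one. Then either $B=\{e\}$ and $s_e^2\in\m$, or $B=\{e,e'\}$ and $\m$ contains a homogeneous element $cs_e+c's_{e'}$ with $cc'\ne0$.

In the first case, $s_e^3\in\m$ only if $\oo$ is a cusp.
\end{lemma}

\begin{proof}
In some degree greater than one, $\m^2$ is a proper subspace of $\T_B$. Hence there is a non-zero homogeneous $h$ of negative degree with $\rho(h\m^2)=0$; that is, $h\m\subset\m^\perp$.

Let $B'$ be the support of $h$, and $\m'$ the projection of $\m$ to $\T_{B'}$. If $B'\ne B$, then (\ref{cone}) shows that every element of $\m^\perp$ supported on $B'$ lies in $\m'$. So $h\m'\subset\m'$, which is impossible because $\deg h<0$. Thus $B'=B$.

Let $-r$ be the sum of the exponents of $h$, and let $\gamma$ be the codimension of $\oo$ in $\prod k[s_e]$. In this ring, $h\m$ has codimension $\gamma+1-r$ and $\m^\perp$ has codimension $\gamma-1$. Hence $r\le2$.

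If $r=2$, then $1\in\m^\perp=h\m$, and $h^{-1}$ is the required element.

If $r=1$, then $B=\{e\}$. The least exponent $j$ in $\m$ is not $1$, because $s_e^{m_e}\notin\m$. Since $s_e^{j-1}\in\m^\perp$, we get $j=m_e+1$. If $m_e>1$, this gives $s_e\in\oo^\perp\setminus\oo$. So $m_e=1$ and $j=2$.

Finally, if $s_e^2,s_e^3\in\m$, then $s_e^{m_e}\notin\m$ forces $m_e=1$.
\end{proof}

\section{Frontiers on a plane curve}\label{secFront}

\subsection{General setting}
Until the end of section \ref{subsecDiscrete}, the field $K$ is complete for a non-trivial discrete valuation of residue characteristic zero. We write it multiplicatively, with $\log|\Kb^*|=\Q$. Let $k$ be the residue field of $\Kb$, and $G=\operatorname{Gal}(\Kb/K)$.

Let $X$ be a smooth projective plane curve over $K$, with affine equation $g=0$ of degree $n$. We assume that its divisor at infinity $D$ is reduced. After a linear change of coordinates, $x$ has a pole at each point of $D$. By adjunction,
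$$
W:=H^0(X_{\Kb},\omega(2D))=\Kb[x,y]_n\,\omega_0,\qquad \omega_0=dx/g_y.
$$

Let $\Xa$ be the Berkovich curve over the completion of $\Kb$. We use the following standard facts \cite{BL,BPR}.

A point $\zeta$ of type $2$ has a smooth projective residue curve $C_\zeta$ over $k$. The points of $C_\zeta$ are the directions at $\zeta$. For a non-zero rational function $F$, the function $\log|F|$ is harmonic away from zeros and poles. Its slope in a direction $e$ is minus the order at $e$ of the reduction of a suitable scalar multiple of $F$. If $e$ is the only end of a connected open set, this order is the number of zeros minus the number of poles of $F$ in the set.

If $|u|_\zeta=1$ and $\bar u$ is not constant, the form $F\,du$ has norm $|F|_\zeta$ and reduction $\bar F\,d\bar u$. This does not depend on $u$.

Let $S$ be a finite non-empty set of points of type $2$. Over a finite extension of $K$, there is a normal model of $X$ with geometrically reduced special fibre, whose components have normalizations $C_\zeta$, $\zeta\in S$. The closed points of the geometric special fibre correspond to the connected components of $\Xa\setminus S$. The branches at a point are the directions from $S$ into that component.

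We put $|\ |_S=\max_{\zeta\in S}|\ |_\zeta$. A function with $|F|_S\le1$ has a reduction in $\prod_{\zeta\in S}k(C_\zeta)$, and similarly for forms. The \emph{normalized reduction} is the reduction of a scalar multiple of norm one.

We fix a $G$-orbit $S_0$ of points of type $2$, and a $G$-stable skeleton $\Sigma$ of $(X,D)$ having $S_0$ among its vertices. Thus, $\Sigma$ is a finite metric graph with an infinite ray to each point of $D$.

\subsection{Functions and forms on a frontier}

\begin{definition}
A \emph{frontier} is a finite non-empty $G$-stable set $S$ of points of type $2$, with a $G$-stable finite union $U$ of components of $\Xa\setminus S$, such that
\begin{enumerate}
\item $U$ does not meet $D$, and its closure contains $S$;
\item every connected component of $\Xa\setminus U$ meets $D$.
\end{enumerate}
A direction at a point of $S$ is \emph{inner} if it enters $U$. It is \emph{outer} if it enters a component of $\Xa\setminus S$ which meets $D$.
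\end{definition}

Let $U^+$ be the union of $S$ and all components of $\Xa\setminus S$ which do not meet $D$. Let $Y$ be the geometric special fibre attached to $S$, with the points corresponding to $U$ removed. It is a reduced affine curve.

Let $\fa$ be the space of reductions of those $F\in\Kb(X)$ with $|F|_S\le1$ which have all their poles in $U$ and vanish on $2D$. Let $\Omega$ be the space of reductions of those forms of norm at most one whose poles outside $U$ are bounded by $2D$. Both spaces are stable under $G$.

\begin{lemma}\label{duality}\mbox{}
\begin{enumerate}
\item $\fa$ is an ideal of $\oo(Y)$ of colength $2n$. The branches at its zeros are the outer directions. Every non-zero element of $\fa$ has a pole at some inner direction.
\item A rational form $\theta$ belongs to $\Omega$ if and only if $\sum_{e}\Res_e(F\theta)=0$ for all $F\in\fa$ and $p\in Y$, where $e$ runs over the branches at $p$.
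\end{enumerate}
\end{lemma}

\begin{proof}
Remove from the model a horizontal Cartier divisor which meets the special fibre exactly at the points corresponding to $U$. It may be chosen to contain any given finite set of classical points of $U$, and it is ample. We get a normal affine surface $\mathcal Y$ with special fibre $Y$.

Let $I$ be the ideal of the closure of $2D$ in $\mathcal Y$. This closure is finite and flat over the base. Hence $I$ is a maximal Cohen--Macaulay module, and $I\otimes k$ is an ideal of colength $2n$. By normality, $I\otimes k=\fa$.

An element of $\fa$ without poles is locally constant on $Y$. It is zero, since every connected component of $Y$ contains a zero of $\fa$.

The reflexive module $\Hom(I,\omega_{\mathcal Y})$ reduces to $\Omega$. Since $\operatorname{Ext}^1(I,\omega_{\mathcal Y})=0$, we get $\Omega=\Hom(\fa,\omega_Y)$. Now (2) is Rosenlicht's description of $\omega_Y$ \cite[Ch.~IV]{Ser}.
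\end{proof}

By the residue theorem,
\begin{equation}\label{residue}
\sum\nolimits_{e\text{ inner}}\Res_e(F\theta)=0,\qquad F\in\fa,\ \theta\in\Omega.
\end{equation}

Let $\hat\fa$ be the closure of $\fa$ in the product of the completed local rings at the outer directions. By Lemma \ref{duality}, the polar parts of $\Omega$ at these directions are exactly those orthogonal to $\hat\fa$.

\begin{lemma}\label{dx}
The normalized reduction of $dx$ belongs to $\Omega$, and it has a pole of order at least two at some outer direction.
\end{lemma}

\begin{proof}
We have $dx\in W$. Choose $\zeta\in S$ where $|dx|$ is maximal. Write $x=c+ru$, with $c,r\in\Kb$, $|u|_\zeta=1$ and $\bar u$ not constant. Then $|dx|_\zeta=|r|$. Let $e$ be a pole of $\bar u$; it is a pole of $d\bar u$ of order at least two.

By harmonicity, a path leaves $\zeta$ in the direction $e$ and reaches $D$, with $|u|$ strictly increasing. At its other points of type $2$ we have $|dx|=|ru|>|r|$. So the path does not meet $S$ again, and $e$ is outer.
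\end{proof}

\subsection{Block structures}
Let $E$ be the set of inner directions, endowed with weights $m_e$. Let $s_e$ be the inverse of a local parameter at $e$. Expand a function in the $s_e$. Its \emph{leading term} is the homogeneous part of highest degree, an element of $\T_E$.

If $E$ is the set of outer directions, we let $s_e$ be a local parameter, and the \emph{leading term} is the part of lowest degree.

\begin{definition}
An \emph{inner} (respectively \emph{outer}) \emph{structure} on a frontier consists of $G$-invariant weights on the set $E$ of inner (respectively outer) directions, a partition of $E$ into \emph{blocks} permuted transitively by $G$, a form $\eta\in\Omega$, and an algebra $\oo_B=k\oplus\m_B$ for each block $B$. They are subject to three conditions.
\begin{enumerate}
\item[(S1)] The expansion of $\eta$ at each $e\in E$ starts with $c_es_e^{-m_e}ds_e/s_e$, where $c_e\ne0$. Each $\oo_B$ is a Gorenstein cone for the trace $\rho(s_e^{m_e})=c_e$.
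\item[(S2)] Every non-zero homogeneous element of $\m_B$ is the leading term of an element of $\fa$.
\item[(S3)] Each connected component of $U$ (respectively $U^+$) meets $S_0$, and the directions in $E$ adjacent to it lie in one block.
\end{enumerate}
\end{definition}

In an outer structure, (S2) implies that $\hat\fa$ contains all $s_e^{m_e+1}k[[s_e]]$. So the forms in $\Omega$ have poles of order at most $m_e+1$ at $e$.

\section{Propagation of block structures}

Throughout this section we assume:
\begin{equation}\label{N}\tag{N}
\text{some $h\in K[x,y]_n$ has a non-constant normalized reduction at the points of $S_0$.}
\end{equation}

\subsection{Functions of degree two}

\begin{proposition}\label{two}
Let $(S,U)$ be a frontier such that each component of $U^+$ meets $S_0$. Let $\Phi\in\fa$ have a polar divisor of degree two, and let $Z\subset S$ be the set of points where $\Phi$ is not constant. Suppose that the conjugates of $Z$ cover $S$, and that the boundary of each component of $U$ lies in one of them.

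Then $(S,U)$ has an outer structure.
\end{proposition}

\begin{proof}
Let $m\ge0$ be minimal such that $s_e^{m+1}k[[s_e]]\subset\hat\fa$ for all outer $e$. Lemma \ref{dx} gives $m\ge1$. The forms in $\Omega$ have poles of order at most $m+1$ at the outer directions, and this order is attained, by minimality. We take all weights equal to $m$.

The function $\Phi$ vanishes at all outer directions. It vanishes identically on $C_\zeta$ if $\zeta\notin Z$ has an outer direction. Also, $Z$ has an outer direction, because its conjugates cover $S$. If it had only one, and this were a simple zero of $\Phi$, then the powers of the conjugates of $\Phi$ would give $m=0$. Two cases remain:
\begin{enumerate}
\item[(a)] $Z$ has one outer direction, a double zero of $\Phi$.
\item[(b)] $Z$ has two outer directions, both simple zeros of $\Phi$.
\end{enumerate}
In both cases, these are all the zeros of $\Phi$ on $Z$. Hence every point of $S$ has an outer direction.

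Join two outer directions if they lie on the same conjugate of $Z$, and let the blocks be the connected components of this graph. They are permuted transitively by $G$. A general $\eta\in\Omega$ has a pole of order $m+1$ somewhere in each block.

In case (a) the blocks have one element. Since $\eta$ is orthogonal to the powers of $\Phi$, the integer $m$ is odd. We take $\oo_{\{e\}}=k[s_e^2,s_e^{m+2}]$.

In case (b), orthogonality to the conjugates of $\Phi^m$ shows that $\eta$ has a pole of order $m+1$ at every outer direction. If a block $B$ has two elements, let $\oo_B$ be generated by $(\T_B)_{>1}$ and the leading term of a conjugate of $\Phi$ supported on $B$. It is a Gorenstein cone.

Suppose that $B$ has at least three elements. Two conjugates of $\Phi$ share exactly one direction $e\in B$. Their product, multiplied by powers of one of them, shows that $s_e^2k[[s_e]]\subset\hat\fa$. This inclusion passes from a direction to its neighbours, by using powers of the conjugate which joins them. Hence $m=1$. The graph $B$ is connected, so the leading terms of the conjugates span the whole kernel of $\rho$ in $(\T_B)_1$. We let $\m_B$ be the sum of this kernel and $(\T_B)_{>1}$.

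Conditions (S1) and (S2) hold in all cases. For (S3), it suffices to see that a component of $\Xa\setminus S$ contained in $U^+$ has its boundary in one conjugate of $Z$. For components of $U$, this is assumed. Any other corresponds to a point $p\in Y$ which is not a zero of $\fa$. If one branch at $p$ lies on $\sigma Z$, then $(\sigma\Phi)(p)\ne0$. As $\sigma\Phi$ vanishes identically outside $\sigma Z$, all branches at $p$ lie on $\sigma Z$.
\end{proof}

\subsection{From inner to outer structures}

\begin{lemma}\label{nocusp}
The cones of an inner structure are not cusps.
\end{lemma}

\begin{proof}
Suppose that one, and hence all, are cusps. Then $G$ is transitive on the inner directions and on $S$.

Let $\theta\in W$ be non-zero and defined over $K$. Its normalized reduction has the same order $j$ at all inner directions. If $j\ge1$, a function with leading term $s_e^{j+1}$ contradicts (\ref{residue}). So $j\le0$.

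By (S3), a component $V$ of $U$ has a single end $e$. Take a classical point $P\in V$, and let $q\ge1$ be the number of zeros of $x-x(P)$ in $V$. The normalized reduction of $dx$ has order $q-1$ at $e$, so $q=1$. Thus $dx$ has no zeros in $V$, and its reduction has order zero at $e$.

It follows that $\theta/dx$ has no zeros in $V$. Apply this to $\omega_0$ and $h\omega_0$, with $h$ as in (\ref{N}). Then $\log|h|$ is harmonic on $V$, hence constant. This contradicts (\ref{N}), because $V$ meets $S_0$.
\end{proof}

\begin{proposition}\label{cross}
A frontier with an inner structure has an outer structure.
\end{proposition}

\begin{proof}
\emph{Step 1. Merging blocks.}
Let $\fg$ be the span of the leading terms of $\fa$. It lies in positive degrees and is closed under products. By (\ref{residue}), it is killed by $\rho$. Hence its projection to $\T_B$ lies in $\m_B^\perp$. By (\ref{cone}), $\fg$ agrees with $\bigoplus\m_B$ outside degree one, and
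$$\m_B=\fg\cap\T_B.$$
In particular, $G$ permutes the cones.

Call two different blocks \emph{linked} if some element of $\fg_1$ is supported on their union and has non-zero trace on each. Together with equality, this is a $G$-invariant equivalence relation. Let $A$ be the union of a class. Then
$$
k\oplus\Big(\bigoplus\nolimits_{B\subset A}\m_B+\big((\T_A)_1\cap\ker\rho\big)\Big)
$$
is a Gorenstein cone by (\ref{cone}), and its positive part lies in $\fg$. We take the sets $A$ as new blocks. Thus, we may assume that
\begin{equation}\label{unlinked}
\text{an element of $\fg_1$ supported on two blocks has trace zero on each.}
\end{equation}

\emph{Step 2. Cones not generated in degrees at most one.}
Let $\Phi\in\fa$ have as leading term the element of $\m_B$ given by Lemma \ref{dichotomy}. We claim that $\Phi$ has no poles outside $B$. This is clear if $B$ has two elements, since all weights are then equal.

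If $B=\{e\}$, then $\Phi$ has at most a simple pole at another block $\{e'\}$. Suppose that it has one, and take $\Phi'\in\fa$ with leading term $s_{e'}^2$. The product $\Phi\Phi'$ has a pole of order three at $e'$, at most three at $e$, and at most two elsewhere. By Step 1 and (\ref{unlinked}), $s_{e'}^3\in\m_{\{e'\}}$. This contradicts Lemmas \ref{dichotomy} and \ref{nocusp}.

So $\Phi$ has degree two, and Proposition \ref{two} applies. From now on, we assume that the cones are generated in degrees at most one.

\medskip
\emph{Step 3. Separation of the blocks.}
Let $a\in\m_B$ be homogeneous. A \emph{lift} of $a$ is an element $\tilde a\in\fa$ with leading term $a$. It has \emph{precision} $\epsilon$ if, for each block $B'\ne B$, there is a constant $c$ such that $\tilde a-c$ has degree at most $\deg a-\epsilon$ on $B'$. Every lift has some positive precision. For a fixed block, products of lifts of precision $\epsilon$ have precision $\epsilon$.

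Choose finitely many homogeneous generators of degree at most one for the cones. The lifts of a generator form a finite dimensional affine space, so there is one of maximal precision, possibly infinite. Let $\epsilon$ be the least of these maximal precisions. Then every homogeneous element of every $\m_B$ has a lift of precision $\epsilon$. We claim that $\epsilon=\infty$.

Otherwise, let $a\in\m_B$ be a generator whose best lift $\tilde a$ has precision exactly $\epsilon$. For $B'\ne B$, let $\varphi\in\T_{B'}$ be the part of $\tilde a-c$ of degree $\delta=\deg a-\epsilon<1$.

Take $b\in\m_{B'}$ of degree $1-\delta$, and a lift $\tilde b$ of precision $\epsilon$, with constant $c'$ on $B$. Consider
$$
F=(\tilde a-c)(\tilde b-c')-cc'\in\fa.
$$
Since $\deg a+\deg b-\epsilon=1$, this function has degree at most one on $B$ and $B'$. Its part of degree one on $B'$ is $\varphi b$. On any third block its degree is at most
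$$
\max\{0,\ \deg a-\epsilon,\ \deg b-\epsilon,\ 1-\epsilon\}<1.
$$
By (\ref{unlinked}), $\rho(\varphi b)=0$. Thus $\varphi\in\m_{B'}^\perp$, and (\ref{cone}) gives $\varphi\in\oo_{B'}$.

If $\delta<0$, then $\varphi=0$. If $\delta=0$, we absorb $\varphi$ into $c$. If $\delta>0$, we subtract from $\tilde a$ a lift of $\varphi$. Doing this for all $B'$ increases the precision, a contradiction.

So every homogeneous element of $\m_B$ has a lift which is constant on all curves $C_\zeta$ carrying a direction of another block. Some such lift has a pole at every direction of $B$. Hence no $C_\zeta$ carries two blocks, and we get a partition $S=\bigsqcup S_B$.

By transitivity, each $S_{B'}$ has an outer direction, where all elements of $\fa$ vanish. A lift of infinite precision takes a single constant value on $S_{B'}$, so this value is zero. Let
$$
\fa_B=\{F\in\fa\mid F\text{ vanishes identically outside }S_B\}.
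$$
It is an ideal of $\oo(Y)$, and its leading terms span $\m_B$.

\medskip
\emph{Step 4. The new cones.}
Regard $R=k+\fa_B$ as a ring of functions on $C=\bigsqcup_{\zeta\in S_B}C_\zeta$. Its leading terms span $\oo_B$. Hence $\operatorname{Spec}R$ is an affine curve with normalization $C\setminus B$.

Its dualizing module consists of the rational forms $\theta$ with $\sum_{e\in B}\Res_e(R\theta)=0$. It contains $\eta$, by (\ref{residue}) and because $\eta$ is regular on $B$. If it contains $F\eta$, then the leading term of $F$ lies in $\oo_B^\perp=\oo_B$, and induction on the degree gives $F\in R$. So $\eta$ generates the dualizing module.

Let $o$ be the point defined by $\fa_B$, and let $B^*$ be its set of branches. It contains all outer directions at $S_B$. For $e\in B^*$, let $s_e$ be a local parameter, and let $m_e+1$ be the order of the pole of $\eta$. The completed local ring $(\hat R,\fn)$ at $o$ is its own orthogonal in $\prod_{e\in B^*}k((s_e))$, for the pairing $\sum\Res_e(ab\eta)$. Therefore
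$$
s_e^{m_e+1}k[[s_e]]\subset\hat R,\qquad \dim\fn^\perp/\hat R=1.
$$

By Lemma \ref{duality}, the normalized reduction of $dx$ is orthogonal to $\fn$. By Lemma \ref{dx} and transitivity, it has a pole of order at least two on $B^*$. So $m_e\ge1$ for some $e\in B^*$, and $\fn^\perp=\hat R+ks_e^{m_e}$. In particular, each element of $\fn^\perp$ takes the same value at all branches.

This has two consequences. First, $m_{e'}\ge1$ for every $e'\in B^*$; otherwise the idempotent of $e'$ would lie in $\fn^\perp$. Second, $\oo(Y)$ maps into $\fn^\perp$, since it multiplies $\fn$ into itself. So all branches in $B^*$ pass through one point of $Y$, and all of them are outer.

We take the sets $B^*$ as blocks, with the weights $m_e$ and the form $\eta$. The weights are $G$-invariant, because the $m_e+1$ are the conductor exponents of $\hat R$. Let $\oo_{B^*}$ be spanned by the leading terms of $\hat R$. Modulo terms of degree greater than one, it is isotropic and of half dimension in $\prod k[s_e]$. Thus it is a Gorenstein cone, and (S1), (S2) hold.

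Finally, no component of $U$ joins two different sets $S_B$, $S_{B'}$. If a point of $Y$ has branches on both, then $\fa_B$ vanishes there, so its branches are outer. This proves (S3).
\end{proof}

\subsection{Moving the frontier to infinity}

\begin{proposition}\label{none}
No frontier with $S\subset\Sigma$ has an outer structure.
\end{proposition}

\begin{proof}
An outer direction points along an edge of $\Sigma$. Following that edge, we reach a vertex or a point of $D$ without meeting $S$ again; otherwise, the direction would enter an annulus disjoint from $D$. So the number of outer directions is bounded.

By Lemma \ref{duality} and the genus formula, the codimension of $\hat\fa$ in $\prod k[[s_e]]$ is at most the sum of $2n$, the genus of $X$ and the number of outer directions. In an outer structure, $\hat\fa$ is isotropic for $\sum\Res_e(ab\eta)$. So this codimension is at least $\frac12\sum(m_e+1)$, and the weights are bounded too.

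Suppose that outer structures exist. Choose one for which $U^+$ contains as many vertices of $\Sigma$ as possible and, subject to this, $\sum m_e$ is maximal.

Move from $S$ along each outer direction $e$ with speed $1/m_e$. Let $\tau_1\le\infty$ be the first time at which a vertex is reached. For rational $0<\tau\le\tau_1$, let $S_\tau$ be the set of positions at time $\tau$. Let $U_\tau$ be the union of $U^+$ and the open annuli traversed. This is a frontier, whose inner directions correspond to the outer directions of $S$. At time zero we keep the given frontier.

Fix a finite extension $L/K$ over which the annuli up to time $\tau_1$ have coordinates $s_e$, with $|s_e|=\exp(-\tau/m_e)$ at time $\tau$. A monomial $cs_e^j$ of degree $\delta$ has size $|c|\exp(-\tau\delta)$. The \emph{dominant} monomials of a function are the largest ones in its Laurent expansions on all these annuli.

Let $F\in L(X)$ have all its poles in $U_\tau$, and suppose that its dominant monomials just after time $\tau$ have degree $\delta\le3$. They remain the only dominant ones until a monomial of degree $\delta'<\delta$ catches up. If this happens before $\tau_1$, then $\delta'\ge0$, since $|F|_{S_\sigma}$ cannot increase with $\sigma$, by the maximum principle. It happens at a time $\sigma$ with $\sigma(\delta-\delta')\in\log|L^*|$. There are finitely many possibilities for $\delta-\delta'$. Hence $\sigma$ lies in a non-zero discrete subgroup $\Theta\subset\Q$, independent of $F$ and $\tau$.

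\medskip\noindent{\bf Claim. }Suppose that the frontier at time $\tau<\tau_1$ has an outer structure with the weights $m_e$. Let $\tau'$ be the least element of $\Theta\cup\{\tau_1\}$ greater than $\tau$. Then the frontier at time $\tau'$ has an inner structure with the same weights, blocks and cones.\medskip

By (\ref{cone}), the cones are generated in degrees at most three. Let $a\in\m_B$ be such a generator. Take a function $F$ as in the definition of $\fa$, whose reduction at time $\tau$ has leading term $a$. Just after time $\tau$, its dominant monomials are those of $a$.

Write $F=\sum\lambda_iF_i$, where $F_i\in L(X)$ and the $\lambda_i$ are a valuation basis of a finite extension of $L$. The $F_i$ have their poles in $U_\tau$ and vanish on $2D$. Each Laurent coefficient of $\lambda_iF_i$ is bounded by the corresponding coefficient of $F$. Discard the summands which do not contribute to $a$, and apply the preceding remark to the others. We get a function whose dominant monomials are those of $a$ on the whole interval $(\tau,\tau')$. After rescaling, its reduction at time $\tau'$ has leading term $a$ at the inner directions. Taking products gives (S2).

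Lift $\eta$ to a form, and expand it in the monomials $s_e^j\,ds_e/s_e$. Just after time $\tau$, the dominant ones are those with $j=-m_e$. Suppose that they are overtaken before $\tau'$. Slightly later, the reduction of the form is homogeneous of degree less than $-1$. At that time $\fa$ contains all monomials of degree greater than one, in contradiction with (\ref{residue}). This gives (S1). Condition (S3) is inherited, and the claim is proved.

\medskip
By Proposition \ref{cross}, the frontier at time $\tau'$ has an outer structure. If $\tau'<\tau_1$, the reduction of $\eta$ is a Laurent polynomial containing $s_e^{-m_e}ds_e/s_e$. So the new weights are at least $m_e$. They are equal to $m_e$ by maximality, and we may apply the claim again.

If $\tau_1$ is finite, we reach it after finitely many steps. Then $U^+$ has gained a vertex, against our choice.

If $\tau_1=\infty$, each outer direction enters a disc containing one point of $D$. Hence $\hat\fa=\prod s_e^2k[[s_e]]$. It follows that all weights are $1$ and $(\m_B)_1=0$, so the cones are cusps. The claim now contradicts Lemma \ref{nocusp}.
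\end{proof}

\section{Polynomials of small degree on a plane curve}

\subsection{Discretely valued fields}\label{subsecDiscrete}
We keep the setting of section \ref{secFront}, without assuming (\ref{N}). Let $\mathcal P$ be the space of reductions along $S_0$ of the elements of $\Kb[x,y]_n$ of norm at most one.

\begin{theorem}\label{discrete}\mbox{}
\begin{enumerate}
\item If (\ref{N}) holds, then $\mathcal P$ separates the points of a dense open subset of $\bigsqcup_{\zeta\in S_0}C_\zeta$.
\item If all elements of $\mathcal P$ are locally constant, then each $C_\zeta$, $\zeta\in S_0$, has one point outside which the reductions of all polynomials are regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Scale $\omega_0$ to have norm one at all points of $S_0$.

(1) All but finitely many directions at $S_0$ enter components of $\Xa\setminus S_0$ which are open discs disjoint from $D$. At these directions, the reduction of $\omega_0$ has no zero or pole. Suppose that $\mathcal P$ does not separate two of them, $p\ne p'$. Let $U$ be the union of the conjugates of their discs. Then $(S_0,U)$ is a frontier.

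For each inner direction $e$, choose a rational function $u_e$ which maps its disc isomorphically onto the open unit disc. Expand $\theta\in W$ as $\sum_{j\ge0}a_{e,j}(\theta)u_e^j\,du_e$. The reductions of $W$ form a finite dimensional space. Hence, for $M$ large,
$$
|\theta|_{S_0}=\max\{|a_{e,j}(\theta)|\ :\ e\text{ inner},\ j<M\},\qquad \theta\in W.
$$
By our assumption on $p,p'$, the linear form
$$
\lambda=\frac{a_{p,0}}{a_{p,0}(\omega_0)}-\frac{a_{p',0}}{a_{p',0}(\omega_0)}
$$
has norm less than one on $W$. So $\lambda=\sum b_{e,j}a_{e,j}$ on $W$, with $j<M$ and all $|b_{e,j}|<1$. In other words, the system of polar parts
$$
\frac{u_p^{-1}}{a_{p,0}(\omega_0)}-\frac{u_{p'}^{-1}}{a_{p',0}(\omega_0)}-\sum b_{e,j}u_e^{-j-1},
$$
taken at the centres of the discs, has total residue zero against $W$. By Serre duality, it is the system of polar parts of a rational function $F$ vanishing on $2D$.

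If $|F|_{S_0}>1$, the normalized reduction of $F$ would be an element of $\fa$ without poles, against Lemma \ref{duality}. Thus $|F|_{S_0}=1$, and the reduction $\Phi\in\fa$ has polar divisor $p+p'$. Proposition \ref{two} gives an outer structure, and this contradicts Proposition \ref{none}.

(2) By the maximum principle, the reduction of a polynomial at $\zeta$ has poles only in directions which lead to $D$ in $\Xa\setminus\{\zeta\}$. Suppose that there are two such directions $e,e'$. They give a chain of edges of $\Sigma$ passing through $e$ and $e'$, with boundary supported on $D$.

On the special fibre of the semistable model of $\Sigma$, there is a section of $\omega(D)$ whose residues are the coefficients of this chain. It lifts, because $H^1(\omega(D))=0$. We get $\theta\in W$ with $|\theta|_{S_0}=1$, whose reduction has a non-zero residue at $e$.

The normalized reduction of $dx$ is non-zero and exact on $C_\zeta$. So these two reductions are not proportional on $C_\zeta$. But both are products of the reduction of $\omega_0$ by elements of $\mathcal P$, a contradiction.
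\end{proof}

\subsection{Valued fields of arbitrary rank}

\begin{theorem}\label{curves}
Let $(K,v)$ be a non-trivially valued field with $\operatorname{char}k_v=0$. Let $X$ be a smooth projective plane curve of degree $n$ over $K$, with reduced divisor at infinity. Let $w$ extend $v$ to $F=K(X)$, with $\Gamma_w/\Gamma_v$ torsion and $k_w/k_v$ transcendental.

Suppose that $K[x,y]_n\subset F$ has a valuation basis. Let $\M$ be the graded field generated by its initial terms over $\G_v$.
\begin{enumerate}
\item If $\M$ is transcendental over $\G_v$, then $\M=\gr_wF$.
\item Suppose that $\M$ is algebraic over $\G_v$, and that $\gr_wF=\N(H(\phi))$ for some polynomial $\phi$ and some algebraic extension $\N$ of $\G_v$. Then $H(f)\in\N[H(\phi)]$ for every polynomial $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to the henselization changes neither the graded fields nor the valuation basis $f_1,\dots,f_r$. So we assume that $K$ is henselian.

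Let $L/K$ be a finite Galois extension, with group $\Pi$. It is tame, so $\gr L$ is separable over $\G_v$ of degree $[L:K]$. The extensions $w_i$ of $w$ to $L(X)$ are conjugate under $\Pi$, and
\begin{equation}\label{tensor}
\gr_wF\otimes_{\G_v}\gr L=\prod\nolimits_i\gr_{w_i}L(X).
\end{equation}
Choose $L$ so large that the $w_i$ have the same value group as $L$, and their residue fields are the function fields of geometrically integral curves $C_i$ over $k_L$.

If $T\in F$ has a transcendental residue, then $w_i$ is unramified over the Gauss valuation of $L(T)$. So its valuation ring is the local ring, at the generic point of the special fibre, of a smooth affine curve $\mathcal C_i$ over the valuation ring $\oo_L$ (cf.~\cite{KK}). We take the generic fibre open in $X_L$, and the special fibre open in $C_i$.

Scale the $f_j$ by elements of $L$ to have value zero. By (\ref{tensor}), their reductions $\bar f_j$ are linearly independent functions on $C=\bigsqcup C_i$.

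\medskip\noindent{\bf Claim. }In case (1), the $\bar f_j$ separate the geometric points of a dense open subset of $C$. In case (2), the normalized reductions of $f$ and $\phi$ together have at most one geometric pole on each $C_i$.\medskip

In case (1) some $\bar f_j$ is non-constant, and in case (2) all are locally constant. We reduce the claim to Theorem \ref{discrete}.

Choose a finitely generated $\Q$-subalgebra $\Lambda\subset\oo_L$ on which $\Pi$ acts faithfully, containing a non-zero element of positive value. Let $L_0$ be its field of fractions, and $K_0=L_0^\Pi$. We take $\Lambda$ so large that $X$ and the polynomials involved are defined over $K_0$, and the following finite data are defined over $\Lambda$: the smooth curves $\mathcal C_i$; the scaled polynomials, as regular functions on them; the isomorphisms induced by $\Pi$ between neighbourhoods of the generic points of their special fibres; and functions reducing to the idempotents of the $C_i$.

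By equivariant resolution of singularities \cite{BM}, there is a $\Pi$-stable regular local ring with field of fractions $L_0$, containing $\Lambda$ and dominated by $\oo_L$. Let $k_0$ be its residue field. Its order valuation $v_0$ is discrete and $\Pi$-invariant. Hence the absolute Galois group of the completion of $(K_0,v_0)$ maps onto $\Pi$.

The base changes of the $\mathcal C_i$ to the valuation ring of $v_0$ define a Galois orbit $S_0$ of points of type $2$. Their residue curves, with the reductions of our polynomials, come from the same data over $k_0$ as the $C_i$ with their functions. In particular, the reductions of the scaled $f_j$ are still linearly independent, so they span $\mathcal P$. Theorem \ref{discrete} applies. Its conclusions are invariant under extension of the ground field, so the claim follows.

\medskip
In case (1), the ring $\prod k_L(C_i)$ is free of rank $[\gr_wF:\M]$ over the piece of degree zero of $\M\otimes\gr L$, by (\ref{tensor}). This piece contains the $\bar f_j$. In characteristic zero, the claim forces the rank to be one.

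In case (2), equation (\ref{tensor}) shows that $k_L(C_i)=k_L(\bar\phi)$, and that the piece of degree zero of $\N\otimes\gr L$ is $\prod_ik_L$. By the claim, $\bar f$ is a polynomial in $\bar\phi$ on each $C_i$. So $H(f)$ lies in $\N[H(\phi)]\otimes\gr L$, and hence in $\N[H(\phi)]$.
\end{proof}

\section{Proof of the structure theorem}\label{secProof}

We return to the setting of Theorem \ref{structure}. If $\mu$ is trivial, then $n=1$ and the theorem is clear. So we assume that $\mu$ is not trivial. By Lemma \ref{basis}, each $K[x,y]_m$ has a valuation basis. We shall make no further use of the henselian hypothesis.

\subsection*{Two reductions}
Let $H(p_1),H(p_2)$ be a transcendence basis of $\G$ over $\G_v$. Adjoin to $K$ two indeterminates $t_1,t_2$, and extend $\mu$ monomially, with $\mu(t_i)=\mu(p_i)$. Each of $\G_v$, $\cL_m$, $\G$ is replaced by its purely transcendental extension in $H(t_1),H(t_2)$, and valuation bases are preserved. An element of $\G$ which is a polynomial in $H(\phi)$, or in $H(\phi),H(\psi)$, over the new $\cL_n$ is such a polynomial over the old one. Thus, we may assume that $v$ is not trivial and $\Gamma_\mu/\Gamma_v$ is torsion.

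Next, let $g$ be a polynomial of degree $m$, with $H(g)$ transcendental over $\cL_m$. By adding a form of degree $m$ with coefficients of large value, we make the leading form of $g$ square-free, without changing $H(g)$.

The generic fibre of $g$ is then a smooth plane curve of degree $m$ over $K(g)$, with reduced divisor at infinity and function field $K(x,y)$. We have $\gr K(g)=\G_v(H(g))$. A valuation basis of $K[x,y]_m$ remains one over $K(g)$, because $H(g)$ is transcendental over $\cL_m$. So Theorem \ref{curves} applies over $K(g)$, with
$$\M=\cL_m(H(g)).$$

\subsection*{Case $\cL_n$ transcendental over $\G_v$}
Take $g=\phi$. Then $\M$ has transcendence degree two over $\G_v$. Item (1) of Theorem \ref{curves} gives
$$\G=\cL_n(H(\phi)).$$

Now take for $g$ a polynomial of least degree with $H(g)$ transcendental over $\G_v$. Its degree is less than $n$. Both $\M$ and $\cL_n$ are algebraic over $\G_v(H(g))$. Item (2) of Theorem \ref{curves}, with $\N=\cL_n$, gives $\G_\mu\subset\cL_n[H(\phi)]$.

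\subsection*{Case $\cL_n$ algebraic over $\G_v$}
By B\'ezout's theorem, $[K(x,y):K(\phi,\psi)]\le n^2$. Hence (\ref{ef}) gives
$$[\G:\G_v(H(\phi),H(\psi))]\le n^2.$$
A valuation basis of $K[x,y]_n$ shows that $[\cL_n:\G_v]\ge n(n+1)/2$. An algebraic extension is linearly disjoint from a purely transcendental one, so
$$
[\G:\cL_n(H(\phi),H(\psi))]\le\frac{2n}{n+1}<2.
$$
Thus $\G=\cL_n(H(\phi),H(\psi))$. Item (2) of Theorem \ref{curves}, applied with $g=\phi$ and with $g=\psi$, gives
$$
\G_\mu\subset\cL_n(H(\phi))[H(\psi)]\cap\cL_n(H(\psi))[H(\phi)]=\cL_n[H(\phi),H(\psi)].
$$
Conversely, $\cL_n$ is generated by algebraic homogeneous elements of $\G_\mu$, so it is contained in $\G_\mu$. This ends the proof of Theorem \ref{structure}. \qed

\begin{thebibliography}{99}

\bibitem{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-archimedean analytic curves}, Contemp. Math. {\bf 605} (2013).

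\bibitem{BM} E. Bierstone, P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. {\bf 128} (1997).

\bibitem{BL} S. Bosch, W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. {\bf 270} (1985).

\bibitem{CGP} V. Cossart, C. Galindo, O. Piltant, \emph{Un exemple effectif de gradu\'e non noeth\'erien associ\'e \`a une valuation divisorielle}, Ann. Inst. Fourier {\bf 50} (2000).

\bibitem{CT} S.D. Cutkosky, B. Teissier, \emph{Semigroups of valuations on local rings}, arXiv:0708.0019.

\bibitem{HOS} F.J. Herrera Govantes, M.A. Olalla Acosta, M. Spivakovsky, \emph{Valuations in algebraic field extensions}, J. Algebra {\bf 312} (2007).

\bibitem{Kas} O. Kashcheyeva, \emph{Generating sequences of rank 1 valuations}, arXiv:2407.08293.

\bibitem{KY} S. Kawaguchi, K. Yamaki, \emph{Effective faithful tropicalizations associated to linear systems on curves}, arXiv:1612.01098.

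\bibitem{KK} H. Knaf, F.-V. Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005).

\bibitem{Mac} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. {\bf 40} (1936).

\bibitem{MS} W. Mahboub, M. Spivakovsky, \emph{Key polynomials in dimension 2}, arXiv:1901.10043.

\bibitem{Nart} E. Nart, \emph{Key polynomials over valued fields}, arXiv:1803.08406.

\bibitem{Ohm} J. Ohm, \emph{The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. {\bf 89} (1983).

\bibitem{RSW} D. Ranganathan, K. Santos-Parker, J. Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry I}, Geom. Topol. {\bf 23} (2019).

\bibitem{Ser} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, Paris, 1959.

\bibitem{Spi} M. Spivakovsky, \emph{Valuations in function fields of surfaces}, Amer. J. Math. {\bf 112} (1990).

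\bibitem{Vaq} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. {\bf 359} (2007).

\end{thebibliography}

\end{document}
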